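\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbH}{\mathbb H}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakn}{\mathfrak n}
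\newcommand{\frakt}{\mathfrak t}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\SpDet}{SpDet}
\DeclareMathOperator{\SpRep}{SpRep}

\begin{document}

\title[Symplectic determinant laws and the GIT quotient]{Symplectic determinant laws and the GIT quotient\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moakher and Quast proved that the map $\nu$ from the GIT quotient of the scheme of symplectic representations to the scheme of symplectic determinant laws is an adequate homeomorphism, and an isomorphism near multiplicity free points. We sharpen both statements. The residual representations at which $\nu$ is always an isomorphism are exactly those with linearly reductive centralizer. At every other one, the nilpotency exponent of the kernel and the power needed to move an invariant into the image can be made arbitrarily large. We bound both exponents in terms of the complete intersection defect of the representation scheme, and we show that both bounds are attained.
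\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two natural affine schemes which parametrize the semisimple representations of an algebra. One is the GIT quotient of the scheme of all representations. The other is Chenevier's scheme of determinant laws \cite{Che}, which records only characteristic polynomials. In characteristic zero they agree, as a consequence of Procesi's converse to the Cayley--Hamilton theorem \cite{Pro}. Over a general base, Wang-Erickson \cite{WE} showed that they differ by an adequate homeomorphism in the sense of \cite{Alp}, and that they agree at multiplicity free points. Emerson and Morel \cite{EM} extended the first of these results to Lafforgue's pseudocharacters.

Moakher and Quast \cite{MQ} built the corresponding theory for $G=\Sp_{2d}$. Let $A$ be a Noetherian ring with $2\in A^\times$, let $R$ be a finitely generated $A$-algebra with involution, and write
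\[
\SpRep^{\square,2d}_R=\Spec B,\qquad \SpDet^{2d}_R=\Spec C
\]
for the schemes of symplectic representations and of symplectic determinant laws of dimension $2d$. The comparison map
\[
\nu\colon \SpRep^{\square,2d}_R\sslash G\longrightarrow \SpDet^{2d}_R
\]
corresponds to a homomorphism $\nu^*\colon C\to B^G$. By \cite[Theorems 6.1 and 6.6]{MQ}, $\nu$ is a finite adequate homeomorphism, and it is an isomorphism near multiplicity free points. Thus the kernel of $\nu^*$ is nilpotent, and every invariant has some power in the image.

In this paper we determine where $\nu$ can fail to be an isomorphism, and how large these two exponents can be. For $y\in\Spec C$, let $\rho_y$ be the associated semisimple symplectic representation over $\overline{\kappa(y)}$, let $H_y\subseteq G$ be its centralizer, and let $\nu_y^*$ be the localization of $\nu^*$ at $y$.

\begin{definition*}
The point $y$ is \emph{tame} if $H_y$ is linearly reductive.
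\end{definition*}

Points of residue characteristic zero are tame. In positive characteristic, $y$ is tame if and only if each irreducible constituent of $\rho_y$ is either symplectic of multiplicity at most two, or not self-dual and of multiplicity one.

\begin{maintheorem}[Theorem \ref{tame}]\label{A}
The map $\nu$ is an isomorphism over a neighbourhood of every tame point. A symplectic determinant law over a commutative $A$-algebra $C'$ which is tame at all points of $\Spec C'$ comes from a symplectic representation over a ring containing $C'$.
\end{maintheorem}

Our main result is a strong converse. For a group $\Gamma$, we give $R[\Gamma]$ the involution $(r\gamma)^*=r^*\gamma^{-1}$.

\begin{maintheorem}[Section \ref{proofB}]\label{B}
Let $p$ be an odd prime and $N$ a power of $p$. There is a finite $p$-group $\Pi$ such that the following holds for all $A$, $R$ and $d$. At every non-tame point $y$ of $\SpDet^{2d}_{R[\bbZ\times\Pi]}$ of residue characteristic $p$,
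\begin{enumerate}
\item[(a)] the target of $\nu^*_y$ contains an element whose $N$-th power is not in the image;
\item[(b)] the kernel of $\nu^*_y$ contains an element whose $N$-th power is not zero.
\end{enumerate}
The factor $\bbZ$ can be omitted if $H_y$ has a factor $\GL_2$, $\Sp_2$ or $\OO_3$.
\end{maintheorem}

Every representation of $R$ extends trivially to $R[\bbZ\times\Pi]$, so no residual representation can be added to Theorem \ref{A}. If $A$ is a $\bbZ_{(p)}$-algebra, the isomorphism locus of $\nu$ for $R[\bbZ\times\Pi]$ is exactly the tame locus. Moreover, neither exponent is bounded in terms of $d$ and $p$, even for finite groups over $\bbF_p$ or $\bbZ_p$: apply the last sentence to the representation $1^{\oplus2}\oplus\mathrm{sgn}^{\oplus(2d-2)}$ of $\bbZ/2\times\Pi$.

The exponents are controlled instead by the number of superfluous equations of the representation scheme. A choice of $m$ generators of $R$ gives a presentation $B=A[M_{2d}^m]/I$. Let $x\in M_{2d,A}^m$ be the point underlying $\rho_y$.

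\begin{definition*}
The point $y$ has \emph{defect at most $\delta$} if, for some choice of generators, one of the following holds with $n=\grade(I_x)+\delta$.
\begin{enumerate}
\item[(i)] $I_x$ is generated by the matrix entries of $s_+$ symmetric and $s_-$ antisymmetric relations of $R$, and $s_+(2d^2-d)+s_-(2d^2+d)\le n$.
\item[(ii)] $I_x$ is generated by $n$ elements, and the multiplicities of the constituents of $\rho_y$ are invertible in $\kappa(y)$.
\end{enumerate}
\end{definition*}

Over a field of characteristic $p>2d$, this just says that $B_x$ has complete intersection defect at most $\delta$. If $R$ is the group algebra of a group with $s$ defining relations, every point has defect at most $s\dim G$ (Corollary \ref{groups}).

\begin{maintheorem}[Theorem \ref{bounds}]\label{C}
Suppose that $y$ has defect at most $\delta$.
\begin{enumerate}
\item We have $(\ker\nu^*_y)^{\delta+1}=0$.
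\item If $pA=0$ and $q>\delta$ is a power of $p$, the image of $\nu^*_y$ contains all $q$-th powers.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Section \ref{proofD}]\label{D}
Let $A$ be an algebraically closed field of odd characteristic $p$.
\begin{enumerate}
\item For every $\delta\ge1$ there is an example with $d=\delta$, of defect at most $\delta$, in which $(\ker\nu^*_y)^{\delta}\neq0$.
\item For every $N\ge1$ there is an example with $d=1$, of defect at most $3N-1$, in which some $N$-th power is not in the image of $\nu^*_y$.
\end{enumerate}
\end{maintheorem}

For $N=q/p$ we have $3N-1<q$. Hence for no $q>1$ can the conclusion of Theorem \ref{C}(2) be improved to $(q/p)$-th powers. For a power $N$ of $p$, the least defect at which an $N$-th power can miss the image lies between $N$ and $3N-1$. We do not determine its exact value.

Some failures of this kind were known. Luo \cite{Luo} found a finite group with a two-dimensional determinant law which does not come from a representation over any larger ring. Hochster, Jeffries, Pandey and Singh \cite{HJPS} showed that the classical invariant rings are rarely pure subrings in positive characteristic, and Theorem \ref{D}(1) is deduced from their result. In the other direction, Fargues and Scholze \cite[Chapter VIII]{FS} used good filtrations and a complete intersection property to identify excursion algebras with rings of invariants. The case $\delta=0$ of Theorem \ref{C} follows their idea. Our contribution is the exact locus, the unboundedness at every point outside it, and the optimal exponents.

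Several tools are borrowed. The upper bounds need the ring $C$ for a free algebra. The answer expected in \cite[Remark 4.11]{MQ} follows quickly from a theorem of Lopatin \cite{Lop}, and we include the deduction. Theorem \ref{A} then rests on a theorem of Alper, Hall and Rydh \cite{AHR}. For the lower bounds we restrict Steinberg modules to finite unipotent groups, as Elmer and Kohls \cite{EK} did to show that the degrees in geometric reductivity are unbounded. We reduce the number of equations by general position arguments in the manner of Bruns \cite{Bru}, and we pass from algebras to finite groups by Pink's Lie theory \cite{Pin}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec2} treats free algebras and sets up the local situation. Theorems \ref{A} and \ref{C} are proved in Section \ref{sec3}. Section \ref{sec4} contains the constructions for $\SL_2$ and the proof of Theorem \ref{D}. In Section \ref{sec5} we turn these constructions into finite groups and prove Theorem \ref{B}.

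\medskip
\noindent\textbf{Notation.} We keep $A$, $R$, $G$, $B$ and $C$ as above.
\begin{enumerate}
\item All involutions, including the symplectic involution of $M_{2d}$, are written $*$. We have $M_{2d}=M_{2d}^+\oplus M_{2d}^-$, where $M_{2d}^\pm$ has rank $2d^2\mp d$.
\item $F_m$ is the free $A$-algebra with involution on $m$ generators, and $T_m=A[M_{2d}^m]^G$.
\item Invariants and cohomology of algebraic groups are taken in the sense of group schemes.
\item For a determinant law $D$ we write $D(1-tr)=\sum_i(-t)^i\Lambda_i(r)$.
\end{enumerate}

\section{Determinant laws and matrix invariants}\label{sec2}

\subsection{Recollections}

A symplectic determinant law of dimension $2d$ consists of a $*$-invariant determinant law $D$ of dimension $2d$ and a homogeneous polynomial law $P$ of degree $d$ on the symmetric elements. One requires that $P^2=D$ on symmetric elements, that $P(1)=1$, and that $\ker D$ contain the Cayley--Hamilton ideal of $P$ \cite[Definition 3.6]{MQ}. We use the following facts.

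\begin{enumerate}
\item[(F1)] $C$ is generated by the $\Lambda_i(w)$, where $w$ runs through the words in generators of $R$ and their adjoints. This follows from Amitsur's formula \cite[Lemma 1.12]{Che}, since $P$ is a polynomial in the $\Lambda_i$ \cite[Proposition 3.15]{MQ}.
\item[(F2)] The ring $T_m$ is generated by the coefficients of the characteristic polynomials of words in the generic matrices and their adjoints. Since $\bbZ[M_{2d}^m]$ has a good filtration, $T_m$ commutes with base change and $H^i(G,A[M_{2d}^m])=0$ for $i>0$. See \cite[Proposition 7.2, Remark 7.5]{MQ}, which build on work of Donkin and Zubkov.
\item[(F3)] Over an algebraically closed field $k$, every symplectic determinant law comes from a unique conjugacy class of semisimple symplectic representations, and these classes are the closed orbits \cite[\S3.3 and \S6.1]{MQ}.
\end{enumerate}

Decompose a semisimple symplectic representation over $k$ as $k^{2d}=\bigoplus_\sigma\sigma\otimes U_\sigma$, with pairwise distinct irreducible $\sigma$. Its centralizer is the unitary group of its commutant, namely
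\begin{equation}\label{centralizer}
H=\prod_{\sigma\text{ symplectic}}\OO(U_\sigma)\times\prod_{\sigma\text{ orthogonal}}\Sp(U_\sigma)\times\prod_{\{\sigma,\sigma^\vee\},\ \sigma\not\cong\sigma^\vee}\GL(U_\sigma).
\end{equation}
In odd characteristic $H$ is linearly reductive if and only if $H^0$ is a torus. This gives the description of tame points in the introduction.

\subsection{Free algebras}

\begin{proposition}\label{free}
For $R=F_m$, the map $\nu^*\colon C\to T_m$ is an isomorphism.
\end{proposition}

\begin{proof}
Both sides commute with base change. Over $\bbZ[\frac12]$ the map is a graded surjection onto a torsion-free ring, and the graded pieces are finitely generated modules by (F1). So it suffices to treat $A=\overline{\bbF}_p$ with $p$ odd.

We recall Lopatin's presentation of $T_m$. Consider the quiver with a loop $a$ at a vertex $1$, a loop $a^*$ at a vertex $2$, arrows $b,b^*$ from $2$ to $1$, and arrows $c,c^*$ from $1$ to $2$. For a closed path $e$, let $t(e)$ be its degree in $a,a^*$ and $r(e)$ its degree in $b,b^*$. Define expressions $\varrho_{t,r}$ in symbols $\sigma_i$ by
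\[
\Phi=\prod_e\sum_{i\ge0}\big(-\lambda^{t(e)}\mu^{r(e)}\big)^i\sigma_i(e)=\sum_{t,r}(-1)^t\varrho_{t,r}(a,b,c)\lambda^t\mu^r,
\]
where $e$ runs through the primitive closed paths up to rotation and $*$. By \cite[Lemma 3.1, Theorem 3.3]{Lop}, all relations among the characteristic coefficients $\sigma_i$ in $T_m$ follow from two families. The first consists of the universal formulas for $\sigma_i$ of a sum and of a power, together with $\sigma_i(vw)=\sigma_i(wv)$ and $\sigma_i(w^*)=\sigma_i(w)$. These hold for the $\Lambda_i$ by \cite[Lemma 1.12, Theorem 1.15]{Che} and the $*$-invariance of $D$. The second consists of relations $\varrho_{t,r}(a,b,c)=0$ with $t+2r>2d$ and $a,b,c\in F_m$. It remains to check these for $\sigma_i=\Lambda_i$.

No closed path is a rotation of its adjoint. Indeed, such a path would contain two cyclically adjacent letters $\ell\ell^*$, and these are never composable. Hence $\Phi^2$ is the same product taken over primitive closed paths up to rotation only. Apart from the two loops, these are the primitive cyclic words in the blocks $a^ib'(a^*)^jc'$ with $b'\in\{b,b^*\}$ and $c'\in\{c,c^*\}$. Put $u=1-\lambda a$, $b_+=b+b^*$ and $c_+=c+c^*$. Amitsur's formula, applied to the blocks, gives
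\[
\Phi^2=D(u)\,D(u^*)\,D\big(1-\mu u^{-1}b_+(u^*)^{-1}c_+\big).
\]
Now take $c=\frac12+\epsilon c_0$ with a new variable $\epsilon$, and compute modulo powers of $(\lambda,\mu,\epsilon)$. Then $c_+$ is invertible, and the right side equals $D(c_+)D(uc_+^{-1}u^*-\mu b_+)$. Both arguments are symmetric, and square roots with constant term $1$ are unique. Therefore
\[
\Phi=P(c_+)\,P(uc_+^{-1}u^*-\mu b_+).
\]
Give $\lambda$ weight $1$ and $\mu$ weight $2$. The last argument has weight at most $2$ and $P$ has degree $d$. So $\varrho_{t,r}(a,b,\frac12+\epsilon c_0)=0$ for $t+2r>2d$. This is a polynomial in $\epsilon$, so we may put $\epsilon=1$, and $c_0$ is arbitrary.
\end{proof}

\subsection{The local situation}\label{local}

Fix $y\in\Spec C$. The map $\nu^*$ commutes with flat base change. There is a flat $A$-algebra which is complete local Noetherian with residue field $k=\overline{\kappa(y)}$. Replacing $A$ by it, we may assume that $A$ is such a ring and that $y$ is a $k$-point. This preserves tameness and the bound on the defect.

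Choose a surjection $F_m\to R$ and put $\calO=A[M_{2d}^m]$ and $T=T_m$. Then $B=\calO/I$, and $C$ is a quotient of $T$ by Proposition \ref{free}. Let $\hat T$ be the completion of $T$ at $y$, and denote $-\otimes_T\hat T$ by a hat. The map
\[
\hat\nu^*\colon\hat C\longrightarrow\hat B^G
\]
is a faithfully flat base change of the original $\nu^*_y$. Let $x\in M_{2d}^m(k)$ correspond to $\rho_y$. The quotient map $\Spec\hat\calO\to\Spec\hat T$ takes closed $G$-stable sets to closed sets \cite{Alp}, and the only closed orbit in its closed fibre is that of $x$. Hence:
\begin{equation}\label{star}
\text{every nonempty closed $G$-stable subset of $\Spec\hat\calO$ contains $x$.}
\end{equation}
In particular, a finitely generated equivariant $\hat\calO$-module is zero if its fibre at $x$ is zero.

\section{Bounds for the comparison map}\label{sec3}

Throughout this section we are in the situation of Section \ref{local}.

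\subsection{Koszul complexes}

Elements $r_1,\dots,r_s\in\ker(F_m\to R)$ define, through their matrix entries, an equivariant map
\[
\ev\colon\calV_s=\hat\calO\otimes_A(M_{2d}^\vee)^{\oplus s}\longrightarrow\hat I .
\]
A \emph{module of equations} is an equivariant direct summand $\calV$ of some $\calV_s$ with $\ev(\calV)=\hat I$. Such modules exist, as $\calO$ is Noetherian. Let $K=\bigwedge^\bullet\calV$ be the Koszul complex of $\ev$, with differential $\mathrm d$. Then $H_0(K)=\hat B$, and there is a $\hat T$-linear spectral sequence
\begin{equation}\label{ss}
H^i(G,H_j(K))\Longrightarrow\bbH^{i-j}(G,K).
\end{equation}

\begin{lemma}\label{koszul}
The edge map of \eqref{ss} factors as $\bbH^0(G,K)\twoheadrightarrow\hat C\xrightarrow{\hat\nu^*}\hat B^G$.
\end{lemma}

\begin{proof}
Let $\Sym^+\calV$ be the part of positive degree of the symmetric algebra over $\hat\calO$, and extend $\ev$ multiplicatively. Consider the bar complex with terms $(\Sym^+\calV)^{\otimes l}$ and differential
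\[
[v_1|\cdots|v_l]\longmapsto\ev(v_1)[v_2|\cdots|v_l]+\sum_{i=1}^{l-1}(-1)^i[v_1|\cdots|v_iv_{i+1}|\cdots|v_l].
\]
It is filtered by the total degree in $\calV$. Let $K'$ be the bounded subcomplex in which this degree is at most the rank of $\calV$. Antisymmetrization is an equivariant filtered map $K\to K'$. It is a quasi-isomorphism on graded pieces, because $\Tor^{\Sym\calV}_j(\hat\calO,\hat\calO)=\bigwedge^j\calV$. So it is a quasi-isomorphism.

The term $K'_l$ is a direct summand of $A[M_{2d}^{m+ls}]\otimes_T\hat T$, so it has no higher cohomology by (F2). Hence $\bbH^0(G,K)=\hat T/J$, where $J=\ev((K'_1)^G)$. The ideal $J$ lies in the ideal generated by the $h(X,r_1(X),\dots,r_s(X))$, where $h\in T_{m+s}$ satisfies $h(X,0)=0$. Consider the two maps $F_{m+s}\to F_m$ which send the new generators to the $r_i$ and to $0$. They become equal in $R$. By Proposition \ref{free}, the two resulting maps $T_{m+s}\to C$ are equal. Thus $J$ maps to zero in $\hat C$.
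\end{proof}

\subsection{Tame points}

\begin{theorem}\label{tame}
If $y$ is tame, $\nu$ is an isomorphism over a neighbourhood of $y$. If $C'$ is a commutative $C$-algebra and $\Spec C'$ maps into the tame points, then $C'\to(B\otimes_CC')^G$ is bijective.
\end{theorem}

\begin{proof}
By \cite[Theorem 9.3]{AHR}, an adequate moduli space morphism with affine diagonal, for a stack of finite type over a Noetherian base, is a good moduli space morphism if all closed points have linearly reductive stabilizers. By \eqref{star} this applies to $[\Spec\hat\calO/G]\to\Spec\hat T$. So taking invariants is exact on equivariant $\hat\calO$-modules, and these have no higher cohomology. The edge map of \eqref{ss} is then bijective, and so is $\hat\nu^*$ by Lemma \ref{koszul}. As $\nu$ is finite, the first claim follows.

The second claim is local on $\Spec C'$, so let $C'$ be a $C_y$-algebra. By faithful flatness, the functor $M\mapsto(B\otimes_CM)^G$ is right exact on $C_y$-modules. The natural map $M\to(B\otimes_CM)^G$ is bijective for free modules, hence for all modules.
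\end{proof}

\subsection{Points of bounded defect}

\begin{lemma}\label{small}
If $y$ has defect at most $\delta$, there is a module of equations with $H_j(K)=0$ for $j>\delta$.
\end{lemma}

\begin{proof}
It suffices to find an equivariant summand $\calV\subseteq\calV_s$ which generates $\hat I_x$ and has rank at most $\grade(\hat I_x)+\delta$ at $x$. Then $H_j(K)_x=0$ for $j>\delta$ by grade sensitivity of the Koszul complex, and \eqref{star} applies to $H_j(K)$ and to $\hat I/\ev(\calV)$. In case (i) of the definition, take the sum of the modules $\hat\calO\otimes(M_{2d}^\pm)^\vee$ belonging to the given relations.

In case (ii), choose $\calV_s$ mapping onto $\hat I$. Put $V=k^{2d}$ and $H=H_y$. For each factor of \eqref{centralizer}, the modules $U\otimes U$ and $U\otimes U^\vee$ are semisimple, since $2\dim U$ is invertible in $k$. So $M_{2d}(k)\cong V\otimes V$ is a semisimple $H$-module. Hence there is an $H$-equivariant idempotent $\bar\pi$ on the fibre $\calV_s(x)$ whose image maps isomorphically onto $\hat I\otimes k(x)$.

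We claim that $\End_{\hat\calO}(\calV_s)^G\to\End_H(\calV_s(x))$ is onto. For this we must extend each $H$-invariant $4$-linear form on $V$ to a $G$-invariant form over $\calO$. By the first fundamental theorems for the classical groups \cite{DCP}, such a form is a sum of products of two invariant bilinear forms. These are the forms $\omega(v,av')$, where $\omega$ is the symplectic form and $a\in\End_H(V)=\prod_\sigma\End(\sigma)$. This algebra is the image of $F_m$, and lifting $a$ to $F_m$ proves the claim.

The ring $\End_{\hat\calO}(\calV_s)^G$ is finite over the complete local ring $\hat T$, so $\bar\pi$ lifts to an idempotent. Let $\calV$ be its image.
\end{proof}

\begin{theorem}\label{bounds}
Suppose that $y$ has defect at most $\delta$. Then $(\ker\nu_y^*)^{\delta+1}=0$. If $N\ge1$ and $\binom Nj=0$ in $A$ for $1\le j\le\delta$, the image of $\nu^*_y$ contains all $N$-th powers.
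\end{theorem}

If $p^aA=0$ and $q>\delta$ is a power of $p$, we may take $N=p^{a-1}q$. This gives Theorem \ref{C}.

\begin{proof}
Choose $K$ as in Lemma \ref{small}. By \eqref{ss}, $\bbH^0(G,K)$ has a filtration whose graded pieces are subquotients of $H^j(G,H_j(K))$ for $0\le j\le\delta$. Each of them is killed by $\hat I\cap\hat T$. By Lemma \ref{koszul}, $(\hat I\cap\hat T)^{\delta+1}$ kills $\hat C$. Since $\ker\hat\nu^*$ is the image of $\hat I\cap\hat T$, the first claim follows.

For the second, compute $\bbH^\bullet(G,K)$ by the Hochschild complex $K^n=K\otimes_AA[G^n]$. This is a cosimplicial differential graded algebra, with cosimplicial differential $\partial$, and $H_j(K^n)=0$ for $j>\delta$. Let $f\in\hat\calO$ be invariant modulo $\hat I$. By Lemma \ref{koszul} it suffices to find $a_n\in K^n$ of homological degree $n$ with
\begin{equation}\label{zigzag}
a_0=f^N,\qquad\mathrm da_n=\partial a_{n-1}\quad(n\ge1).
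\end{equation}
Indeed, $K$ is bounded, so up to signs these form a total cocycle whose edge image is $f^N$.

We find the first terms in a universal model. Put
\[
\calU^n=A[u_0,\dots,u_n]\otimes{\textstyle\bigwedge}(v_{ij}\mid0\le i<j\le n),\qquad\mathrm dv_{ij}=u_j-u_i,
\]
with cofaces acting on the indices. Choose $w\in K^1$ of degree $1$ with $\mathrm dw=\partial f$. Send $u_i$ to the image of $f$ under the inclusion of the vertex $i$ into $[n]$, and $v_{ij}$ to the image of $w$ under the inclusion of the edge $(i,j)$. This defines maps of differential graded algebras $\calU^n\to K^n$ which commute with cofaces.

Let $\mathfrak u_n\subseteq\calU^n$ be the ideal generated by the $v_{ij}$ and the $u_j-u_i$. These ideals are preserved by $\mathrm d$ and by cofaces. Put $z_{ij}=v_{ij}-v_{0j}+v_{0i}$ for $0<i<j$. Then $\calU^n$ is the tensor product of $A[u_0]$, the Koszul algebra on the pairs $(v_{0i},u_i-u_0)$, and the exterior algebra on the cycles $z_{ij}$. Give $u_0$ weight $0$ and the other generators weight $1$. The Koszul algebra is exact in positive weight, and $\mathfrak u_n^{\delta+1}$ is the part of weight $>\delta$. So the homology of $\mathfrak u_n^{\delta+1}$ is $A[u_0]\otimes\bigwedge^{>\delta}(z_{ij})$, which vanishes in degrees $\le\delta$.

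Start with $a_0=u_0^N$. By the hypothesis on $N$,
\[
\partial a_0=u_1^N-u_0^N=\sum_{j>\delta}\binom Nju_0^{N-j}(u_1-u_0)^j\in\mathfrak u_1^{\delta+1}.
\]
At each stage $\partial a_{n-1}$ is a cycle of degree $n-1$, because $\partial^2=0$. So we can solve $\mathrm da_n=\partial a_{n-1}$ in $\mathfrak u_n^{\delta+1}$ for $1\le n\le\delta+1$. Map these solutions to $K^n$. For $n\ge\delta+2$ we can solve \eqref{zigzag} directly, since $H_{n-1}(K^n)=0$.
\end{proof}

\begin{corollary}\label{groups}
Let $R=A[\Gamma]$ with $\Gamma=\langle g_1,\dots,g_m\mid w_1,\dots,w_s\rangle$. Then Theorem \ref{bounds} applies at every point with $\delta=s(2d^2+d)$.
\end{corollary}

\begin{proof}
The symmetric relations $g_i^*g_i-1$ cut out $G^m$ by a regular sequence of length $m(2d^2-d)$. On $G^m$ we have $w_j-w_j^*=(w_j-1)(w_j+1)w_j^{-1}$, and $w_j+1$ is invertible at $x$. So adding the $s$ antisymmetric relations $w_j-w_j^*$ gives condition (i).
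\end{proof}

\section{Invariants of traceless matrices of size two}\label{sec4}

In this section $G=\SL_2=\Sp_2$, $\frakg=\mathfrak{sl}_2=M_2^-$, and $k$ is algebraically closed of odd characteristic $p$. We have $\tr w=w+w^*$ and $\det w=ww^*$. So by (F2), every invariant of $\frakg^m$, viewed as a scalar matrix, is a noncommutative polynomial in the generic traceless matrices. We fix a nonzero alternating trilinear form $\Delta$ on $\frakg$ over $\bbF_p$. It is invariant.

\subsection{Steinberg modules}

For a power $q$ of $p$, the Steinberg module $\St_q=\Sym^{q-1}(k^2)$ is simple, self-dual and defined over $\bbF_p$. Let $\Sigma_q\cong\bbF_q$ be the upper unitriangular subgroup of $\SL_2(\bbF_q)$. It acts on $\St_q$ by translation of polynomials of degree $<q$, so $\St_q$ is the regular representation of $\Sigma_q$. The next lemma is the key step of Haboush's theorem \cite{Hab}.

\begin{lemma}\label{haboush}
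Let $M$ be a finite-dimensional $G$-module and $0\neq v\in M^G$. For all large powers $q_0$ of $p$ there is an equivariant linear map $\theta\colon M\to\End(\St_{q_0})$ with $\theta(v)=1$.
\end{lemma}

\begin{proof}
Let $T_0$ be a maximal torus. A $T_0$-invariant linear form with value $1$ at $v$ gives an equivariant map $M\to k[G/T_0]$ with $v\mapsto1$. Now $G/T_0$ is the complement of the diagonal in $\mathbb P^1\times\mathbb P^1$. The functions with a pole of order $<q_0$ along the diagonal form the module $\St_{q_0}\otimes\St_{q_0}\cong\End(\St_{q_0})$, and constants correspond to scalars.
\end{proof}

\begin{lemma}\label{nonzero}
Let $M,v,q_0$ be as in Lemma \ref{haboush}, let $n\ge 1$, and let $q>nq_0$. Let $\bar K$ be a bounded chain complex of finite-dimensional $k\Sigma_q$-modules in degrees $\ge0$, with $\bar K_0=M$. Suppose that its other terms are direct sums of modules induced from subgroups of order at most $n$. Then $v\colon k\to\bar K$ is nonzero in the derived category of $k\Sigma_q$-modules.
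\end{lemma}

\begin{proof}
Let $n'$ be the largest power of $p$ with $n'\le n$. Let $\mathfrak m$ be the augmentation ideal of $k\Sigma_q$, so that $\mathfrak m/\mathfrak m^2=\Sigma_q\otimes_{\bbF_p}k$. As $k$ is infinite, there is a subspace complementary to $\Sigma'\otimes k$ for all subgroups $\Sigma'$ of order $n'$. Let $Q$ be the subalgebra generated by lifts to $\mathfrak m$ of a basis of this subspace. Elements of $\mathfrak m$ have zero $p$-th power, so $\dim Q\le q/n'$. The map $Q\otimes k\Sigma'\to k\Sigma_q$ is onto, hence bijective. Thus $\dim Q=q/n'>q_0$, and every module induced from a subgroup of order at most $n$ is free over $Q$. The same holds for its tensor product with $\St_{q_0}$, which is again induced.

Suppose that $k\to\bar K$ is zero. Then $v\otimes1\colon\St_{q_0}\to M\otimes\St_{q_0}$ factors through a shift of $(\bar K/\bar K_0)\otimes\St_{q_0}$, which is a perfect complex over $Q$. But $\theta$ provides a left inverse of $v\otimes1$. So $\St_{q_0}$ has finite projective dimension over the Artinian local ring $Q$, and is therefore free. This contradicts $\dim Q>q_0$.
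\end{proof}

\subsection{Invariants whose powers do not lift}

Let $c\ge2$, let $m=c+2$, and let $S$ be the coordinate ring of $\frakg^m$ over $\bbF_p$ or over $k$. Let $\Omega\subseteq\frakg^m$ be the open set of tuples which span $\frakg$. Its complement has codimension $c$.

The set $\Omega$ is covered by the affine open sets $\Delta(X_i,X_j,X_l)\neq0$. Each is isomorphic to $\GL(\frakg)\times\frakg^{m-3}$, with $\PGL_2$ acting on the first factor by translation. So it is a $\PGL_2$-torsor over its affine quotient. By descent, every finitely generated $\PGL_2$-equivariant $S$-module is generated over $\Omega$ by finitely many global invariant sections. Multiplying them by the $\Delta(X_i,X_j,X_l)$, we can make them vanish at the origin.

Put $E_0=\End(\St_q)$ and $E_1=E_0\otimes E_0$. These are $\PGL_2$-modules which are free over $\Sigma_q$. With $\partial(u\otimes u')=\tr(u)u'-\tr(u')u$ and $W=\ker\partial$, we have an exact sequence
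\[
0\longrightarrow W\longrightarrow E_1\xrightarrow{\ \partial\ }E_0\xrightarrow{\ \tr\ }k\longrightarrow0 ,
\]
defined over $\bbF_p$. Below, $S^a$ denotes the free module on $a$ invariant generators.

\begin{definition}
A \emph{test complex of type $(c,q)$} is an equivariant complex in degrees $3,2,1,0$ of the form
\[
\calF\colon\quad S^r\xrightarrow{\ \zeta\ }E_1\otimes S\xrightarrow{(\partial,\alpha)}(E_0\otimes S)\oplus S^a\xrightarrow{(\tr\circ\mathrm{pr}_1,\ \beta)}S\oplus S^b,
\]
such that $\zeta$ vanishes at the origin, and the fibres of $\calF$ are exact in positive degrees outside a closed set of codimension at least $c$.
\end{definition}

Let $\phi\colon S^a\to S^b$ be the restriction of $\beta$. It is a matrix $(\phi_{ij})_{i\le a,\,j\le b}$ of invariants. The quotient of $\calF$ by the subcomplex $S^a\to S^b$ is exact in degrees $0$ and $1$. Therefore
\[
\calM:=H_0(\calF)=\coker\phi .
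\]
Let $e\in\calM^G$ be the class of $(1,0)\in S\oplus S^b$.

\begin{lemma}\label{exist}
Let $q\ge c$.
\begin{enumerate}
\item Over $\bbF_p$ there is a test complex of type $(c,q)$ in which $\phi$ is homogeneous for suitable degrees of the generators.
\item Over $k$ there is a test complex of type $(c,q)$ in which $a=2c-2$, and $\phi$ has rank $c-1$ outside a closed set of codimension at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\zeta$ and $\alpha$ have been chosen with $\partial\zeta=0$ and $\alpha\zeta=0$, so that the fibres are exact in degrees $3$ and $2$ on an open set $\Omega'\subseteq\Omega$. Then $\mathcal Q=\coker(\partial,\alpha)$ is locally free on $\Omega'$. Take for the components of $\beta$ invariant sections of $\Hom_S(\mathcal Q,S)$ which generate it over $\Omega$. Then $\mathcal Q\to S^b$ is injective on the fibres over $\Omega'$, which gives exactness in degree $1$.

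(1) Take $r=0$. Let the components of $\alpha$ be homogeneous invariant sections generating $E_1^\vee\otimes S$ over $\Omega$. Then $\Omega'=\Omega$. The module $\mathcal Q$ is graded, so $\beta$ can be chosen homogeneous.

(2) If a vector bundle of rank $h$ is generated by a finite-dimensional space of sections, then $l$ general members have maximal rank outside a closed set of codimension at least $|h-l|+1$. This is a dimension count, valid in every characteristic.

Put $r=\dim W-c+1$. Choose a space of invariant sections of $W\otimes S$ which vanish at the origin and generate over $\Omega$, and let $\zeta$ be given by $r$ general members. They are independent on an open set $\Omega_1\subseteq\Omega$ whose complement has codimension at least $c$. There $\mathcal W=(W\otimes S)/\zeta(S^r)$ is a subbundle of rank $c-1$ of $\coker\zeta$. So invariant linear forms on $\coker\zeta$ generate $\mathcal W^\vee$ over $\Omega_1$. Let $\alpha$ be given by $2c-2$ general ones. Then $\alpha$ is injective on the fibres of $\mathcal W$ over an open set $\Omega'$ whose complement has codimension at least $c$. At a point of $\Omega'$ the kernel of $(\partial,\alpha)$ is the image of $\zeta$. The kernel of $\phi$ there is $\alpha(W)$, of dimension $c-1$.
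\end{proof}

\begin{proposition}\label{detect}
Let $V,V'$ be finite-dimensional $G$-modules, let $n\ge1$, and let $0\neq v\in(\Sym^nV\otimes V')^G$. For all large $q$ and every test complex of type $(3n,q)$ over $k$, the following holds. The image of $v$ in $\Sym^n_S(\calM\otimes V)\otimes V'$, under the map induced by $u\mapsto e\otimes u$, does not come from an invariant of $\Sym^n_S(S^b\otimes V)\otimes V'$.
\end{proposition}

\begin{proof}
We use the derived symmetric power $\mathbb S^n$ of Dold and Puppe \cite{DP}. For a chain complex $\mathcal L$ of free modules in degrees $0$ to $3$, $\mathbb S^n\mathcal L$ is the normalized complex of the termwise $\Sym^n$ of the associated simplicial module. This construction is functorial, commutes with base change and preserves homotopy equivalences. Its term of degree $0$ is $\Sym^n\mathcal L_0$, its $H_0$ is $\Sym^nH_0(\mathcal L)$, and it vanishes in degrees $>3n$. Each term of positive degree is a direct sum of tensor products of symmetric powers of the $\mathcal L_i$, and each such product has a factor $\Sym^l\mathcal L_i$ with $i\ge1$ and $1\le l\le n$.

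Put $K=\mathbb S^n(\calF\otimes V)\otimes V'$. Outside a closed set of codimension at least $3n$, the complex $\calF$ is locally homotopy equivalent to a free module in degree $0$, so $K$ is exact there in positive degrees. As $K$ has length at most $3n$, the acyclicity lemma \cite[Lemme I.1.8]{PS} shows that $K$ is a resolution of $\Sym^n(\calM\otimes V)\otimes V'$.

View $v$ in $K_0$ through the summand $S\subseteq\calF_0$. Suppose that an invariant $h\in\Sym^n(S^b\otimes V)\otimes V'$ has the same image in $H_0(K)$. Since $K$ is a resolution, $v-h\colon k\to K$ is zero in the derived category of $k\Sigma_q$-modules.

Evaluate at the origin and kill $S^r$, $S^a$ and $S^b$. Because $\zeta$ vanishes at the origin, this is a map of complexes from $\calF$ to $\bar\calF=(E_1\to E_0\to k)$. It induces a map $K\to\bar K=\mathbb S^n(\bar\calF\otimes V)\otimes V'$, which sends $v-h$ to $v\in\bar K_0=\Sym^nV\otimes V'$. So $v\colon k\to\bar K$ is zero in the derived category.

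On the other hand, $E_i\otimes V$ is free over $\Sigma_q$. So $\Sym^l(E_i\otimes V)$ is a permutation module whose point stabilizers have order dividing $l$. Hence the terms of $\bar K$ of positive degree are sums of modules induced from subgroups of order at most $n$. The pair $(\bar K_0,v)$ does not depend on $q$, so Lemma \ref{nonzero} gives a contradiction for large $q$.
\end{proof}

\subsection{Optimality of the bounds}\label{proofD}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Let $c=3N$, and take a test complex as in Lemma \ref{exist}(2) with $q$ large. Write the $\phi_{ij}$ as noncommutative polynomials. Let $R$ be the $k$-algebra with involution which has antisymmetric generators $X_1,\dots,X_m$, symmetric generators $t_1,\dots,t_b$, and relations $\sum_j\phi_{ij}t_j=0$ for $1\le i\le a$. Symmetric matrices are scalar, so $B=\Sym_S\calM$, and the image of $\nu^*$ is that of $S[t_1,\dots,t_b]^G$. By Proposition \ref{detect} with $V=V'=k$ and $n=N$, the invariant $e^N$ is not in this image. This remains true after localizing at some point $y$.

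The scheme $\Spec B$ is defined in $\frakg^m\times\mathbb A^b$ by $2c-2$ equations. It has codimension $c-1$ over the open set where $\phi$ has rank $c-1$, and codimension at least $c$ over the complement. The multiplicities are at most $2$. So every point has defect at most $c-1=3N-1$, by condition (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Now let $S=k[\frakg^3]$ and $u_{ij}=X_iX_j+X_jX_i$ for $1\le i\le j\le3$. The polynomial ring $k[u_{ij}]$ is the ring of $\OO(\frakg)$-invariants, which is the part of $S^G$ of even degree. By \cite[Theorems 1.1(c) and 2.1]{HJPS}, the local cohomology $H^6_{(u_{ij})}(S)$ vanishes. So for some $t\ge1$, the element $f=(\prod u_{ij})^t$ lies in $\mathfrak aS$, where $\mathfrak a\subseteq S^G$ is generated by the $u_{ij}^{t+1}$. Projection to even degrees shows that $f\notin\mathfrak a$.

Let $R_1$ have three antisymmetric generators and the relations $u_{ij}^{t+1}=0$, and regard $f$ as an element of $R_1$. Then $f$ vanishes in every two-dimensional symplectic representation of $R_1$. Reducing the determinant of the algebra of generic traceless matrices modulo $\mathfrak a$ gives a symplectic determinant law of $R_1$ over $S^G/\mathfrak a$ with $\frac12\Lambda_1(f)=f\ne0$. The points of $\Spec S/\mathfrak aS$ are the triples of multiples of one nilpotent matrix. So this scheme has codimension $5$, and it is defined by $6$ equations.

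Let $R=R_1\times\dots\times R_1$ with $\delta$ factors, and $d=\delta$. The direct sum of the $\delta$ laws is a symplectic determinant law over the Artinian local ring $(S^G/\mathfrak a)^{\otimes\delta}$. Let $y$ be its underlying point. Consider the open and closed part of $\Spec B$ on which the unit of each factor has rank $2$. The scheme $\Sp_{2d}\times(\Spec S/\mathfrak aS)^\delta$ is an $\SL_2^\delta$-torsor over it. The complete intersection defect is unchanged by smooth maps, and all multiplicities at $y$ are $2$. So $y$ has defect at most $\delta$.

Let $f_i\in C$ be $\frac12\Lambda_1$ of the element $f$ of the $i$-th factor. Then $f_i\in\ker\nu_y^*$, while $f_1\cdots f_\delta$ maps to $f^{\otimes\delta}\neq0$.
\end{proof}

\subsection{Ideals defined by commutators}\label{commutator}

For a given $m$, put $\calS=\bbZ_p[\frakg^m]$. Let $\calG\subseteq M_2(\calS)$ be the $\bbZ_p$-algebra generated by the generic traceless matrices, and let $L$ be its traceless part. We know that $\calS^G\subseteq\calG$, and that invariants over $\bbF_p$ lift to $\calS^G$. A \emph{commutator ideal} is an ideal of $\calS$ generated by the entries of finitely many commutators $\ell_j$ of elements of $L$.

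For $n\ge1$ put $\bar S=k[\frakg^m]/\frakn^n$, where $\frakn$ is the ideal of the origin. Then $\bar T=\bar S^G$ is the image of $k[\frakg^m]^G$.

\begin{proposition}\label{ideals}
Let $N\ge1$. For each of the following, there are $m$, $n$, a commutator ideal $I$ and an element $f$, independent of $k$, with the stated property.
\begin{enumerate}
\item[(a)] $f\in(\calS/I)^G$, and the image of $f^N$ in $\bar S/I\bar S$ does not come from $\bar T$.
\item[(b)] $f\in I\cap\calS^G$, and there are $t_j\in\calS^G$ with $\ell_j\in t_j\calG$ such that $f^N$ is not in the ideal $\frakt\subseteq\bar T$ generated by the $t_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both properties are unaffected by extension of $k$.

(a) Take a test complex of type $(6N,q)$ as in Lemma \ref{exist}(1), with $q$ large. Add generic traceless matrices $Y_1,\dots,Y_b,Z$ to the $X_i$. The ring $\Sym(\calM\otimes\frakg^\vee)$ is the quotient of $\bbF_p[X,Y]$ by the entries of the matrices $\sum_j\phi_{ij}Y_j$. The invariant $e$ gives an equivariant traceless matrix $Y_0$ over this ring, linear in the $Y_j$.

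Lift the $\phi_{ij}$ to invariants over $\bbZ_p$, and let $I$ be generated by the entries of
\[
[pY_j,Z]\quad(j\le b),\qquad\Big[\sum_j\phi_{ij}Y_j,Z\Big]\quad(i\le a).
\]
Over $\calS/I$ the matrices $[Y_j,Z]$ are killed by $p$ and satisfy the linear relations given by $\phi$. So the substitution $Y_j\mapsto[Y_j,Z]$ defines an equivariant map $\Sym^2(\calM\otimes\frakg^\vee)\to\calS/I$. Let $f=\det[Y_0,Z]$ be the image of the invariant $\det Y_0$.

The ring $\Sym(\calM\otimes\frakg^\vee)[Z]$ is a quotient of $\calS/I$. Apply Proposition \ref{detect} to its part of bidegree $(2N,2N)$ in $(Y,Z)$, with $V=\frakg^\vee$, $V'=\Sym^{2N}\frakg^\vee$ and $v=\det[Y_0,Z]^N$. This shows that $f^N$ is not in $k[\frakg^m]^G+I\,k[\frakg^m]$. Since $\phi$ is homogeneous, this subspace is graded for suitable positive weights of the matrices. So $f^N$ is not in its sum with $\frakn^n$ when $n$ is large.

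(b) We write $\Delta$ also for an invariant lift to $\bbZ_p$. The invariants $\Delta^N$ and $\det[Y,Z]^N$ lie in finite-dimensional multihomogeneous components $M\subseteq k[\frakg^3]$ and $M'\subseteq k[\frakg^2]$. By Lemma \ref{haboush}, choose $q_0$ and equivariant maps $\theta\colon M\to\End(\St_{q_0})$ and $\theta'\colon M'\to\End(\St_{q_0})$ sending them to $1$. Let $q>q_0$. Call an element of a $G$-module a \emph{transfer} if it has the form $\sum_{\sigma\in\Sigma_q}\sigma u$.

By self-duality, $\St_q$ embeds in $(k^2)^{\otimes(q-1)}$. So over $\bbF_p$ we have an embedding
\[
\End(\St_q)\hookrightarrow(k^2\otimes k^2)^{\otimes(q-1)}=(k\oplus\frakg^\vee)^{\otimes(q-1)} .
\]
The identity of the free $k\Sigma_q$-module $\St_q$ is a transfer. A nonzero component of its image is an invariant multilinear form $g\in(\frakg^\vee)^{\otimes r}$ which is a transfer. Lift $g$ to an invariant over $\bbZ_p$.

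Use generic traceless matrices $Y$, $Z$ and $X_{i,j}$ with $i\le r$ and $j\le3$. Let $I$ be generated by the entries of the commutators $[tY,Z]$, where $t$ runs through $p$ and the $3^r$ invariants $g(X_{1,j_1},\dots,X_{r,j_r})$. Put
\[
\Delta_i=\Delta(X_{i,1},X_{i,2},X_{i,3}),\qquad f=\det[Y,Z]\,\Delta_1\cdots\Delta_r .
\]
Choose $v_1,\dots,v_r\in\frakg(\bbF_p)$ with $g(v_1,\dots,v_r)\neq0$. By Cramer's rule, $\Delta_iv_i$ is a linear combination of $X_{i,1},X_{i,2},X_{i,3}$ with polynomial coefficients. Expanding $g(\Delta_1v_1,\dots,\Delta_rv_r)$ modulo $p$ shows that $\Delta_1\cdots\Delta_r$ lies in the ideal of $\calS$ generated by the elements $t$. Hence $f\in I$.

The ideal of $k[\frakg^m]^G$ generated by the elements $t$ is homogeneous and consists of transfers. Suppose that it contains $f^N$. Then $f^N$ is a transfer in its multihomogeneous component $M'\otimes M^{\otimes r}$. The equivariant map
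\[
u'\otimes u_1\otimes\dots\otimes u_r\longmapsto\theta'(u')\theta(u_1)\cdots\theta(u_r)
\]
sends $f^N$ to the identity of $\St_{q_0}$, which is therefore a transfer. By Higman's criterion $\St_{q_0}$ is projective, hence free, over $k\Sigma_q$. This contradicts $q>q_0$. So any $n>\deg f^N$ works.
\end{proof}

\section{Points which are not tame}\label{sec5}

\subsection{From commutator ideals to finite groups}\label{finitegroups}

Let $m$, $n$, $I$ and the $\ell_j$ be as in Section \ref{commutator}, and call the generic matrices $X_1,\dots,X_m$. Let $\hat\calS=\bbZ_p[[\frakg^m]]$, and let $\hat\calG$ be the closure of $\calG$ in $M_2(\hat\calS)$. It is the product of the graded pieces of $\calG$. Put $\Theta(\gamma)=\gamma-\frac12\tr\gamma$, which equals $\frac12(\gamma-\gamma^{-1})$ on $\SL_2$. The elements
\[
\gamma_i=X_i+\sqrt{1+X_i^2}\in\hat\calG
\]
have determinant $1$ and satisfy $\Theta(\gamma_i)=X_i$. They topologically generate a pro-$p$ group $\Phi$.

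We use the following part of Pink's theorem (\cite{Pin}, see also \cite[\S4]{Bel}). Let $\Phi$ be a closed pro-$p$ subgroup of $\SL_2$ over a compact local ring of odd residue characteristic $p$, and let $L_1$ be the closed additive span of $\Theta(\Phi)$. Then $\Theta$ maps the closed commutator subgroup of $\Phi$ onto the closure of $[L_1,L_1]$.

In our case the $\bbZ_p$-span of $\Phi$ is an algebra containing the $X_i$, so $L\subseteq L_1$. Hence $\ell_j=\Theta(w_j)$ for some $w_j\in\Phi$, and necessarily
\begin{equation}\label{wj}
w_j=\ell_j+\sqrt{1+\ell_j^2}.
\end{equation}
Let $\Pi_1$ be the image of $\Phi$ in $\SL_2(\bbF_p[\frakg^m]/\frakn^n)\subseteq\SL_2(\bar S)$. Let $\Pi$ be the quotient of $\Pi_1$ by the normal subgroup generated by the $w_j$. Both are finite $p$-groups. Let $B_\Pi$ be the coordinate ring of $\Hom(\Pi,\SL_2)$ over $\bbZ_p$, and let $\tau$ be the universal representation.

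\begin{lemma}\label{psi}
The equivariant homomorphism $\psi\colon\calS\to B_\Pi$ defined by $X_i\mapsto\frac12\tau(\gamma_i-\gamma_i^{-1})$ kills $I$.
\end{lemma}

\begin{proof}
The ring $Q=\tau(\bbZ_p[\Pi])$ is a finite local $\bbZ_p$-algebra, and its radical contains the matrices $\psi(X_i)$. So $\psi\colon\calG\to Q$ extends continuously to $\hat\calG$. The scalar $\frac12\tau(\gamma_i+\gamma_i^{-1})$ and the element $\psi\big(\sqrt{1+X_i^2}\big)$ are commuting square roots of $1+\psi(X_i)^2$ with invertible sum. So they are equal, and $\psi(\gamma_i)=\tau(\gamma_i)$. By continuity $\psi=\tau$ on $\Phi$. Thus $\psi(\ell_j)=\frac12\tau(w_j-w_j^{-1})=0$.
\end{proof}

We write $\Pi_{\mathrm a}$ and $\Pi_{\mathrm b}$ for the groups obtained from the two parts of Proposition \ref{ideals}.

\subsection{Centralizers with a factor of rank one}

We return to $G=\Sp_{2d}$, and let $N$ be a power of $p$. Let $M_{\mathrm a}\subseteq\coker(\nu^*)\otimes\bbF_p$ be the submodule generated by the $N$-th powers of the elements of $B^G$. Let $M_{\mathrm b}\subseteq C/pC$ be the ideal generated by the $N$-th powers of the elements of $\ker\nu^*$. These are finite $C$-modules. Their formation commutes with flat base change, because the $N$-th power map is additive modulo $p$. Assertion (a) or (b) of Theorem \ref{B} holds at each point of the support of the corresponding module.

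\begin{proposition}\label{rankone}
Let $R_0$ be a finitely generated $A$-algebra with involution, and let $\Pi=\Pi_{\mathrm a}$ (resp.\ $\Pi_{\mathrm b}$). Let $y$ be a point of $\SpDet^{2d}_{R_0[\Pi]}$ of residue characteristic $p$ such that $H_y$ has a factor $\GL_2$, $\Sp_2$ or $\OO_3$ in \eqref{centralizer}. Then $y$ lies in the support of $M_{\mathrm a}$ (resp.\ $M_{\mathrm b}$).
\end{proposition}

\begin{proof}
We pass to the rings $\hat C$ and $\hat B$ of Section \ref{local}, while $I$, $f$ and $\frakt$ are those of Proposition \ref{ideals}. The semisimple representation $\rho=\rho_y$ is trivial on the $p$-group $\Pi$. Let $\sigma$ be the constituent belonging to the given factor, and put $h=\dim U_\sigma\in\{2,3\}$.

\emph{Step 1: a representation of $\Pi$ in $\SL_2$.} Choose $r\in R_0$ which acts as an idempotent of rank one on $\sigma$ and as zero on the other constituents. By Hensel's lemma, the characteristic polynomial of $r$ factors over $\hat C$ as $\chi_0\chi_1$, with monic $\chi_0\equiv t^{2d-h}$ and $\chi_1\equiv(t-1)^h$. Choose $u\in\hat C[t]$ with $u\equiv0\pmod{\chi_0}$ and $u\equiv1\pmod{\chi_1}$, and put $\varepsilon=u(r)$. In the universal representation, $\varepsilon$ is an idempotent of rank $h$ which commutes with $\Pi$. So $\varepsilon\hat B^{2d}$ is a $G$-equivariant vector bundle of rank $h$ with an action of $\Pi$.

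If $h=3$, then $\sigma$ is symplectic, and the antisymmetric elements of $R_0$ map onto $\mathfrak{sp}(\sigma)$. Choose an antisymmetric $a\in R_0$ such that the symmetric form $\omega_\sigma(\cdot,a\,\cdot)$ is nonzero on the line $r\sigma$. Then $\omega(\cdot,a\,\cdot)$ is a symmetric form on $\varepsilon\hat B^{2d}$, invariant under $\Pi$ and $G$. It is nondegenerate at $x$, hence everywhere by \eqref{star}.

\'Etale locally, choose a basis of the bundle if $h=2$, and an isometry with $(\frakg,\det)$ if $h=3$. Since $\OO(\frakg)=\PGL_2\times\{\pm1\}$, we get a homomorphism $\Pi\to\PGL_2$ in both cases. As $\Pi$ has odd order, it lifts \'etale locally and uniquely to $\tilde\tau\colon\Pi\to\SL_2$. Up to local conjugation, $\tilde\tau$ depends only on the isomorphism class of the bundle with its structures. So evaluation at $\tilde\tau$ defines a homomorphism
\[
\tilde\tau^*\colon B_\Pi^{\SL_2}\longrightarrow\hat B^G .
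\]
Squaring is a bijection of $\Pi$, so we can define $c_\gamma\in\hat C$ for $\gamma\in\Pi$ by
\begin{equation}\label{cgamma}
c_{\gamma^2}=\begin{cases}\Lambda_1(\varepsilon\gamma)\Lambda_1(\varepsilon\gamma^{-1})-2&\text{if }h=2,\\ \Lambda_1(\varepsilon\gamma)-1&\text{if }h=3.\end{cases}
\end{equation}
For $g\in\SL_2$ we have $\tr(g^2)=\tr(g)\tr(g^{-1})-2=\tr(\operatorname{Ad}g)-1$. Therefore $\hat\nu^*(c_\gamma)=\tr\tilde\tau(\gamma)$.

\emph{Step 2: a deformation of $\rho$.} Let $\iota\colon\SL_2\to H_y$ be given by the standard action on $U_\sigma$ if $h=2$, and by the adjoint action if $h=3$. Then $\rho$ and the restriction of $\iota$ to $\Pi_1\subseteq\SL_2(\bar S)$ define a symplectic representation
\[
\rho_1\colon R_0[\Pi_1]\longrightarrow\calE:=M_{2d}(\bar S)^{\SL_2},
\]
where $\SL_2$ acts on $M_{2d}$ through $\iota$. It is congruent to $\rho$ modulo $\frakn$. The determinant and the Pfaffian restrict to a symplectic determinant law on the $\bar T$-algebra $\calE$, with values in the Artinian local ring $\bar T$. Since $\rho_1(r)=\rho(r)$, in the two specializations below $\varepsilon$ becomes $\rho(r)$. Its image is $U_\sigma$, on which $\Pi_1$ acts through $\iota$.

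\emph{Step 3: the case $\Pi=\Pi_{\mathrm a}$.} By \eqref{wj}, $\rho_1$ modulo $I$ factors through $R_0[\Pi]$. The resulting map $B\to\bar S/I\bar S$ sends $C$ into the image of $\bar T$, and the maximal ideal of $y$ into its nilradical. So it extends to a map $\spe\colon\hat B\to\bar S/I\bar S$ which sends $\hat C$ into the image of $\bar T$. Under $\spe$, the representation $\tilde\tau$ becomes the tautological map $\Pi\to\SL_2(\bar S/I\bar S)$. By Lemma \ref{psi} we can form $f'=\tilde\tau^*\psi(f)\in\hat B^G$. Since $\frac12(\gamma_i-\gamma_i^{-1})=X_i$, we have $\spe(f')=f$. By Proposition \ref{ideals}(a), $(f')^N\notin\hat\nu^*(\hat C)+p\hat B^G$.

\emph{Step 4: the case $\Pi=\Pi_{\mathrm b}$.} By \eqref{wj}, we have $w_j\in1+\frakt\,M_2(\bar S)^{\SL_2}$. The map $\iota$ extends to an equivariant polynomial map $M_2\to M_{2d}$, by writing $g^*$ for $g^{-1}$. So $\iota(w_j)\in1+\frakt\calE$, and $\rho_1$ induces a map $R_0[\Pi]\to\calE/\frakt\calE$. Reducing the law of $\calE$ modulo $\frakt$ gives a symplectic determinant law of $R_0[\Pi]$ over $\bar T/\frakt$, and hence a map $\spe\colon\hat C\to\bar T/\frakt$. By \eqref{cgamma}, $\spe(c_\gamma)=\tr\gamma$ for $\gamma\in\Pi_1$.

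Write $\frac12f$ as a noncommutative polynomial in the $X_i$, and substitute $\frac12(\gamma_i-\gamma_i^{-1})$ for $X_i$. This gives $\xi=\sum\xi_\gamma\gamma\in\bbZ_p[\Pi_1]$. Since $f\in I$, Lemma \ref{psi} gives $\tau(\xi)=0$. Put $f'=\sum\xi_\gamma c_\gamma\in\hat C$. Then $\hat\nu^*(f')=\tr\tilde\tau(\xi)=0$, while $\spe(f')=f$. By Proposition \ref{ideals}(b), $(f')^N\notin p\hat C$.
\end{proof}

\subsection{The general case}\label{proofB}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\Pi=\Pi_{\mathrm a}\times\Pi_{\mathrm b}$. Apply Proposition \ref{rankone} twice, each time absorbing the other factor into $R_0$. This shows that a point of residue characteristic $p$ whose centralizer has a factor $\GL_2$, $\Sp_2$ or $\OO_3$ lies in the supports of both $M_{\mathrm a}$ and $M_{\mathrm b}$. This holds with or without the factor $\bbZ$.

Now let $y$ be any non-tame point of $\SpDet^{2d}_{R[\bbZ\times\Pi]}$ of residue characteristic $p$. As in Section \ref{local}, we may assume that it is a $k$-point. Some constituent $\sigma$ of $\rho_y$ contributes to \eqref{centralizer} a factor $\GL(U)$ or $\Sp(U)$ with $\dim U\ge2$, or a factor $\OO(U)$ with $\dim U\ge3$. Choose a cocharacter $\lambda$ of this factor as follows.
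\begin{itemize}
\item For $\GL(U)$ and $\Sp(U)$, the weight $0$ subspace of $U$ has dimension $2$.
\item For $\OO(U)$ with $\dim U$ odd, the weight $0$ subspace has dimension $3$.
\item For $\OO(U)$ with $\dim U$ even, the weight $1$ subspace has dimension $2$.
\end{itemize}
Let $z$ be a generator of $\bbZ$. For $s\in k^\times$, let $\rho^{(s)}$ agree with $\rho_y$ on $R[\Pi]$ and send $z$ to $\rho_y(z)\lambda(s)$. This is a semisimple symplectic representation, and we obtain a morphism $\mathbb G_{\mathrm m,k}\to\Spec C$ with $1\mapsto y$.

The weight $i$ subspace of $U$ contributes to $\rho^{(s)}$ the twist of $\sigma$ by the character $z\mapsto s^i$. For all but finitely many $s$, the twists with $i\neq0$ are not self-dual and differ from each other and from all remaining constituents, as one sees from the determinant of $z$. For such $s$, the centralizer of $\rho^{(s)}$ has a factor $\GL_2$, $\Sp_2$ or $\OO_3$. The corresponding points lie in the supports of $M_{\mathrm a}$ and $M_{\mathrm b}$. These supports are closed, so they contain $y$.
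\end{proof}

\end{document}
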